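\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\maxangle}{\angle_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Convergence Rates for\\ Local Estimation of Manifolds from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data that lie near a manifold are often denoised by projecting them onto it. Let $n$ points be drawn uniformly from the tube of radius $\sigma$ around a compact $d$-dimensional $C^k$ manifold $\MM\subset\RR^D$ of reach $\tau$. Aizenbud and Sober showed that an iterated local polynomial regression recovers the projection of a given point, and the tangent space there, at the rate $n^{-\frac{k-1}{2k+d}}$ up to a power of $\ln\ln n$, and that its output approaches $\MM$ at the rate $n^{-\frac{k}{2k+d}}$. We give a short proof of their theorem, for the same algorithm. The two main geometric estimates both follow from the divergence theorem, applied to one vector field that slides the tube along itself. The argument also removes the $\ln\ln n$ factors, and it needs only $\tau/\sigma\ge 10^5d$, whatever the ambient dimension.
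\end{abstract}

\section{Introduction}

A manifold model of data becomes useful once we can compute with it, and the most basic computations are those of a nearest point and of a tangent space. When only noisy samples are available, these two tasks are entangled. To locate the manifold by regression we need a coordinate system, and the right coordinate system is the unknown tangent space.

For clean samples, local polynomial methods were developed by Sober and Levin \cite{SL} and by Aamari and Levrard \cite{AL}. Puchkin and Spokoiny \cite{PS} alternate between estimating points and tangent spaces, under noise that decays with the sample size. Genovese et al.\ \cite{G} study minimax rates when the noise level is fixed. For a fixed tubular noise, Aizenbud and Sober \cite{AS21,AS} proposed to rotate the coordinate system repeatedly towards the tangent of a local polynomial fit. Their main result \cite[Theorem 3.1]{AS} is that this procedure attains Stone's regression rates \cite{St}, up to iterated logarithms. Ageev and Aizenbud \cite{AA} have since applied it to the denoising of graph Laplacians.

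The proof in \cite{AS}, which is the only one we know, passes through more than forty lemmas. It represents the manifold as a graph over each tilted plane, describes the slices of the tube in polar coordinates, and differentiates their radial functions implicitly. Concentration of measure on the sphere then compensates for part of the resulting dependence on $D$.

In this paper we replace these computations by an integration by parts. Given a plane $H$ and a direction $u\in H$, let $W(z)$ be the vector that is tangent to $\MM$ at the point nearest to $z$ and projects onto $u$. This field has no flux through the boundary of the tube, and its divergence is small because its differential has rank at most $d$. With one test function, the divergence theorem shows that the initial plane is roughly correct. With another, it shows that the iteration contracts. The sampling error is bounded for all planes at once. This spares us a union bound over the iterations, and it accounts for the fact that each plane is computed from the very sample that is then regressed over it.

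The algorithm and the outline of its analysis are due to \cite{AS}. This includes comparing the initial score with that of the true tangent, viewing the regression function as a centroid, and aiming at a contraction of the angle and a quadratic bias in the position. Our two integral identities are versions of Stein's identity for a ball and of the Reynolds transport formula. Bounds that are uniform in an estimated frame are familiar from structural adaptation \cite{HJS,PS}; see also \cite{SK}. No lemma of \cite{AS21,ASv,AS} is used.

Section \ref{sec:setting} describes the model and the algorithm, and Section \ref{sec:main} states the results. In Section \ref{sec:proofs} they are derived from three lemmas, which are proved in the appendices.

\section{Problem Setting and Algorithm Description}\label{sec:setting}

The \emph{reach} $\tau$ of $\MM$ is the largest number such that every point $z$ with $\dist(z,\MM)<\tau$ has a unique nearest point $\Pi z\in\MM$. We write $\MM_\sigma=\{z:\dist(z,\MM)<\sigma\}$. For a linear subspace $H\in Gr(d,D)$, let $P_H$ be the orthogonal projector onto $H$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\DD$ denotes the differential. The largest principal angle between $H,H'\in Gr(d,D)$ satisfies
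\[
\sin\maxangle(H,H')=\|P_H-P_{H'}\|=\|(I-P_{H'})P_H\| .
\]
Fix $r\in\MM_\sigma$. The objects to be estimated are $p=\Pi r$ and $T=T_p\MM$. We put
\[
\alpha(H)=\sin\maxangle(H,T),\qquad \gamma_0=\frac{k}{2k+d},\qquad \gamma_1=\frac{k-1}{2k+d}.
\]

\subsection{Manifold and sampling assumptions}\label{sec:assume}
\begin{enumerate}
\item $\MM\subset\RR^D$ is a compact boundaryless $C^k$ submanifold of dimension $1\le d<D$, with $k\ge2$.
\item The noise level $\sigma>0$ satisfies $M=\tau/\sigma\ge10^5d$.
\item The samples $r_1,\dots,r_n$ are independent, and their law $\mu$ is uniform on $\MM_\sigma$.
\end{enumerate}
The condition $k\ge2$ is implicit in \cite{AS}, since the algorithm uses the slope of a polynomial of degree $k-1$.

\subsection{Algorithm Description}

\subsubsection{Step 1 - The initial coordinate system}
Let $U=\{r_i:|r_i-r|<\sqrt{\sigma\tau}\}$. The pair $(q_0,H_0)$ minimizes
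\[
J(q,H)=\frac1{\#U}\sum_{r_i\in U}\dist^2(r_i-q,H)
\]
over $q\in\RR^D$ and $H\in Gr(d,D)$ with $r-q\perp H$ and $|r-q|<2\sigma$. The pair $(p,T)$ is admissible. We only use that $(q_0,H_0)$ is admissible and $J(q_0,H_0)\le J(p,T)$, so the minimum need not be attained.

\subsubsection{Step 2 - The iterated regression}
Fix bandwidths $\epsilon_m>0$ such that $m^{1/(2k+d)}\epsilon_m$ has a finite positive limit. Given $H$, write $r_i-r=x_i+y_i$ with $x_i\in H$ and $y_i\in H^\perp$. For a block of $m$ samples, let $\pi_H:H\to H^\perp$ be a polynomial of degree at most $k-1$ that minimizes $\sum|y_i-\pi_H(x_i)|^2$. The sum runs over the samples of the block that lie in $U$ and have $|x_i|<\epsilon_m$.

In \cite{AS} such fits are combined by the median trick of \cite{ASv}. The sample is split into $\nu$ fixed blocks of size $m=\lfloor n/\nu\rfloor$. The value estimate $\hat v_H\in H^\perp$ is the centre of a closed ball of radius $c_0(\nu/n)^{\gamma_0}$ that contains more than half of the $\nu$ values $\pi_H(0)$. Each partial derivative at $0$, in an orthonormal basis of $H$, is estimated likewise with radius $c_0(\nu/n)^{\gamma_1}$. This gives a linear map $\hat L_H:H\to H^\perp$. If no such ball exists, we take the least radius for which one does. Here $c_0\ge0$ is any constant, and the choice $\nu=1$, $c_0=0$ is plain least squares.

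The algorithm performs $\kappa$ updates
\[
H_{\ell+1}=\{u+\hat L_{H_\ell}u:\ u\in H_\ell\},\qquad \ell=0,\dots,\kappa-1,
\]
and returns $\hat p_n=r+\hat v_{H_\kappa}$ and $\hat T_n=H_\kappa$.

\section{Main Results}\label{sec:main}

The assumptions of Section \ref{sec:assume} are in force throughout. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $\MM,\sigma,k$, the bandwidth sequence, and the tuning constants $c_0,c_1$, but not on $n,\delta,\nu,\kappa$ or $H$.

\begin{Theorem}\label{thm:main}
Let $0<\delta\le1/e$ and $1\le\nu\le c_1\ln(1/\delta)$, where $c_1\ge1$ is any constant. There is $N$ such that for all $n>N$ and $\kappa\ge\frac12\gamma_1\log_2n$, with probability at least $1-\delta$,
\begin{align*}
\dist(\hat p_n,\MM)&\le C\ln(1/\delta)\,n^{-\gamma_0},\\
|\hat p_n-p|&\le C\ln(1/\delta)\,n^{-\gamma_1},\\
\maxangle(\hat T_n,T_p\MM)&\le C\ln(1/\delta)\,n^{-\gamma_1}.
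\end{align*}
\end{Theorem}

This contains \cite[Theorem 3.1]{AS}, where the last two bounds carry an extra factor $(\ln\ln n)^{2\gamma_1}$. The number of iterations prescribed there is $\gamma_1\log_2n-O(\ln\ln\ln n)$ for fixed $\delta$, which meets our condition for large $n$.

As for the noise, \cite{AS} assumes that $M$ is large enough, and also that $M>C_\tau\sqrt{D\log D}$ for some $C_\tau$ independent of $\tau$. Our Assumption 2 quantifies the first requirement and makes the second unnecessary. Alternatively, it follows from the second with $C_\tau=10^5\sqrt d$, because $D\ln D\ge d$. A threshold that grows with $d$ is not a new restriction. Step (i) of the proof of \cite[Theorem 3.3]{AS} needs $\sqrt{C_M/M}\le D^{-1/2}$, that is, $M\ge C_MD$, and the constant $C_M$ absorbs a factor $8^d$ \cite[Appendix B.2]{AS}.

Theorem \ref{thm:main} is the combination of one result for each step. Let
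\[
\GG=\{H\in Gr(d,D):\ \alpha(H)\le1/10\}.
\]

\begin{Theorem}\label{thm:one}
With probability tending to $1$ as $n\to\infty$, Step 1 returns a plane with $\alpha(H_0)\le21\sqrt{d/M}$. In particular, $H_0\in\GG$.
\end{Theorem}

\begin{Theorem}\label{thm:two}
For every $\delta\in(0,1)$ there is $N$ such that the following holds for $n>N$, $1\le\nu\le\sqrt n$ and $\kappa\ge\frac12\gamma_1\log_2n$. Put $t=2+2\ln(2/\delta)/\nu$. With probability at least $1-\delta/2$, simultaneously for all initial planes $H_0\in\GG$, the output of Step 2 satisfies
\[
\dist(\hat p_n,\MM)\le Ct\,(\nu/n)^{\gamma_0},\qquad
|\hat p_n-p|+\alpha(\hat T_n)\le C\sqrt t\,(\nu/n)^{\gamma_1}.
\]
\end{Theorem}

To deduce Theorem \ref{thm:main}, take $n\ge\nu^2$ so large that $H_0\in\GG$ with probability at least $1-\delta/2$. Both $t\nu^{\gamma_0}$ and $\sqrt t\,\nu^{\gamma_1}$ are at most $t\nu\le(2c_1+4)\ln(1/\delta)$, and $\maxangle(H,T)\le\frac\pi2\alpha(H)$.

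\section{Proofs}\label{sec:proofs}

After a translation and a rescaling, we assume from now on that $r=0$ and $\sigma=1$. Then $|p|<1$, $p\perp T$ and $\tau=M$. Put
\[
P=P_T,\qquad R=\sqrt\tau>300,\qquad K=\{z:\ |z|\le R,\ \dist(z,\MM)\le1\}.
\]
Almost surely, $U$ is the set of samples that fall in $K$.

\subsection{Proof of Theorem \ref{thm:one}}

Step 1 works because $K$ is thin across $T$ and long in every direction of $T$. The following lemma is proved in Appendix \ref{app:one}.

\begin{Lemma}\label{lem:spread}
Every $z\in K$ satisfies $|(I-P)(z-p)|\le2$. If $Z$ is uniform on $K$, then $\EE\langle Z,u\rangle^2>\tau/(9d)$ for every unit vector $u\in T$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By the law of large numbers, the second moment matrix of $U$ converges to that of $Z$. Hence, with probability tending to $1$, the mean of $\langle z,u\rangle^2$ over $z\in U$ is at least $|u|^2\tau/(9d)$ for all $u\in T$. Choose a unit vector $v\perp H_0$ with $|Pv|=\alpha(H_0)$. For $z\in U$,
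\[
|\langle z,Pv\rangle|\le|\langle z-q_0,v\rangle|+|q_0|+|(I-P)z|\le\dist(z-q_0,H_0)+5 .
\]
Take root mean squares over $U$ and use $J(q_0,H_0)\le J(p,T)\le4$. This gives $\alpha(H_0)\sqrt{\tau/(9d)}\le7$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

For $H\in\GG$ and $x\in H$ with $|x|\le1/4$, consider the slice
\[
S_H(x)=\{z\in K:\ P_Hz=x\},
\]
and write its centroid as $x+f_H(x)$. Thus $f_H(x)\in H^\perp$ is the conditional mean of $y_i$ given $x_i=x$ and $r_i\in U$. It is a well defined $C^k$ function by Lemma \ref{lem:smooth}.

We need two lemmas, both proved in Appendix \ref{app:two}. The first describes an iteration with infinitely many samples, and the second bounds the error of one block.

\begin{Lemma}\label{lem:pop}
Let $H\in\GG$ and $\alpha=\alpha(H)$. Then
\begin{enumerate}
\item[(a)] $|(I-P)(u+\DD f_H(0)u)|\le\alpha|u|/8$ for all $u\in H$;
\item[(b)] $|f_H(0)-p|\le C\alpha$ and $\dist(f_H(0),\MM)\le C\alpha^2$.
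\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:reg}
There are $m_0$ and $C$ such that the following holds for a block of size $m\ge m_0$, with $h=\epsilon_m$, and for all $1\le t\le1/h$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:reg}
|\pi_H(0)-f_H(0)|+h\|\DD\pi_H(0)-\DD f_H(0)\|\le Ch^k\sqrt{t+\alpha(H)/h}\quad\text{for all }H\in\GG .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $h=\epsilon_m$, so that $h^k\asymp(\nu/n)^{\gamma_0}$ and $h^{k-1}\asymp(\nu/n)^{\gamma_1}$. For large $n$ we have $m\ge m_0$ and $t\le1/h$.

\emph{(i) The median.} The blocks are independent. So the probability that \eqref{eq:reg} fails in at least half of them is at most $2^\nu e^{-t\nu/2}\le\delta/2$. Exclude this event; the rest of the argument is deterministic.

Suppose that more than half of the estimates are within $\eta$ of a target, and that the prescribed radius is $\varrho$. The selected ball then has radius at most $\max(\eta,\varrho)$ and contains one of those estimates. Its centre is therefore within $2\eta+\varrho$ of the target. Applying this to the value and to each partial derivative gives
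\begin{equation}\label{eq:med}
|\hat v_H-f_H(0)|+h\|\hat L_H-\DD f_H(0)\|\le Ch^k\sqrt{t+\alpha(H)/h}\quad\text{for all }H\in\GG .
\end{equation}

\emph{(ii) The tangent.} Let $\alpha_\ell=\alpha(H_\ell)$, and suppose that $H_\ell\in\GG$. Since $|u+\hat L_{H_\ell}u|\ge|u|$ for $u\in H_\ell$, Lemma \ref{lem:pop}(a) and \eqref{eq:med} give
\[
\alpha_{\ell+1}\le\frac{\alpha_\ell}8+C\sqrt t\,h^{k-1}+Ch^{k-3/2}\sqrt{\alpha_\ell}
\le\frac{\alpha_\ell}4+C'\sqrt t\,h^{k-1}.
\]
Here we used $ab\le a^2/8+2b^2$ and $2k-3\ge k-1$. For large $n$ the last term is at most $1/20$, so all iterates remain in $\GG$. Summing the geometric series and using $4^{-\kappa}\le n^{-\gamma_1}\le Ch^{k-1}$, we obtain
\[
\alpha_\kappa\le C\sqrt t\,h^{k-1}.
\]

\emph{(iii) The point.} Now $\alpha_\kappa/h\le Ct$, so \eqref{eq:med} gives $|\hat p_n-f_{H_\kappa}(0)|\le C\sqrt t\,h^k$. By Lemma \ref{lem:pop}(b) and $2k-2\ge k$,
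\begin{align*}
|\hat p_n-p|&\le C\sqrt t\,h^k+C\alpha_\kappa\le C\sqrt t\,h^{k-1},\\
\dist(\hat p_n,\MM)&\le C\sqrt t\,h^k+C\alpha_\kappa^2\le Ct\,h^k. \qedhere
\end{align*}
\end{proof}

\section{Conclusions}

Both steps of the algorithm of \cite{AS} rest on one property of the tube: it can be slid along the manifold with almost no change in volume. The proof also shows that plain least squares suffices in Step 2, and that additional iterations do no harm, so the stopping time needs no fine tuning. The constants $C$ and $N$ still depend on the manifold and on $D$, and we have not tried to optimize them. We make no claim when $\tau/\sigma$ is of smaller order than $d$, a range that the proof in \cite{AS} does not reach either.

\appendix

\section{Preliminaries}

\subsection{Standard facts}

For $a\in\MM$ write $P_a=P_{T_a\MM}$, and let $\rho(z)=\frac12\dist^2(z,\MM)$. We use the following published results.

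\begin{enumerate}
\item[(F1)] For $a,b\in\MM$,
\[
|(I-P_a)(b-a)|\le\frac{|b-a|^2}{2\tau},\qquad \|P_a-P_b\|\le\frac{|b-a|}{\tau}.
\]
See \cite[Theorem 4.18]{F} and \cite[Corollary 3]{BLW}.

\item[(F2)] On $\{\dist(\cdot,\MM)<\tau/2\}$ the map $\Pi$ is $2$-Lipschitz, and $\nabla\rho(z)=z-\Pi z$ is orthogonal to $T_{\Pi z}\MM$. Also, $\Pi(a+v)=a$ whenever $a\in\MM$, $v\perp T_a\MM$ and $|v|<\tau$ \cite[Theorem 4.8]{F}. The map $\Pi$ is $C^{k-1}$ on this set \cite{DH,LS}, and hence $\rho$ is $C^k$.

\item[(F3)] Let $\mathcal A$ be the class of sets $\{Q_1>0\}\cap\{Q_2>0\}$, where $Q_1,Q_2$ are polynomials on $\RR^D$ of degree at most $2k$. Let $\lambda_m$ be the empirical measure of $m$ independent samples from any law $\lambda$. For $t\ge1$, with probability at least $1-e^{-t}$,
\[
\sup_{A\in\mathcal A}|\lambda_m(A)-\lambda(A)|\le C\sqrt{t/m},
\]
where $C$ depends only on $D$ and $k$. Indeed, $\mathcal A$ has finite VC dimension \cite[Section 2.6]{VW}, so the supremum has mean at most $C/\sqrt m$ \cite[Theorem 8.3.23]{V}. The tail bound is then the bounded differences inequality \cite[Theorem 6.2]{BLM}.

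\item[(F4)] A binomial variable $B$ satisfies $|B-\EE B|\le\sqrt{2t\,\EE B}+t$ with probability at least $1-2e^{-t}$. This is Bernstein's inequality \cite[Section 2.8]{BLM}.
\end{enumerate}

\subsection{Locating the slices}

Let $z\in K$ and $a=\Pi z$. Then $|a-p|\le R+2\le\sqrt2R$, so (F1) gives
\begin{equation}\label{eq:thin}
|(I-P)(z-p)|\le2,\qquad |(I-P)z|\le3,\qquad \|P_a-P\|\le2/R .
\end{equation}

\begin{Lemma}\label{lem:loc}
For $H\in\GG$ and $z\in K$ we have $|\Pi z-p|\le2|P_Hz|+4\alpha(H)$. In particular, $|z|<3$ if $|P_Hz|\le1/4$.
\end{Lemma}

\begin{proof}
Write $a=\Pi z$ and $\alpha=\alpha(H)$. We have $a-p=z-(z-a)-p$, with $z-a\perp T_a\MM$ and $p\perp T$. By (F1),
\[
|P_H(a-p)|\le|P_Hz|+\Big(\alpha+\frac{|a-p|}\tau\Big)+\alpha,\qquad
|(I-P_H)(a-p)|\le\Big(\alpha+\frac1R\Big)|a-p| .
\]
Add these inequalities and use $\alpha+1/R+1/\tau\le1/2$. Finally, $|z|\le2+|a-p|$.
\end{proof}

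\subsection{Sliding the tube along the manifold}

\begin{Lemma}\label{lem:field}
Let $H\in\GG$, let $u\in H$ be a unit vector, and put $\beta(z)=\|P_H-P_{\Pi z}\|$. The vector field
\[
W(z)=(I+P_H-P_{\Pi z})^{-1}u
\]
is $C^1$ near $K$. On $K$ it satisfies
\[
W(z)\in T_{\Pi z}\MM,\quad P_HW=u,\quad |W|\le2,\quad |W-u|\le2\beta,\quad |\dv W|\le\frac{3d\beta}\tau .
\]
Moreover, for every smooth function $\psi$ that vanishes on $K\cap\{|z|=R\}$,
\begin{equation}\label{eq:div}
\int_K\dv(\psi W)\,dz=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $a=\Pi z$ and $A=I+P_H-P_a$. By \eqref{eq:thin} we have $\beta\le1/8$ on $K$, so $\|A^{-1}\|\le8/7$. On $T_a\MM$ the operator $A$ coincides with $P_H$. Being injective, it maps $T_a\MM$ onto $H$. Hence $W\in T_a\MM$, $P_HW=u$ and $W-u=(P_a-P_H)W$. This proves the first four properties.

By (F1) and (F2), the map $z\mapsto P_{\Pi z}$ is $C^1$ and $(2/\tau)$-Lipschitz. Differentiating $AW=u$ gives $\|\DD W\|\le(8/7)^2\cdot2/\tau\le3/\tau$. Since $P_HW$ is constant, and $W$ is constant along the normal fibres of $\MM$, we have $\DD W=(I-P_H)(\DD W)P_a$. Therefore
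\[
\dv W=\tr\big(P_a(I-P_H)\,\DD W\big).
\]
This is the trace of an operator of rank at most $d$ and norm at most $3\beta/\tau$.

The boundary of $K$ consists of a part of the sphere $\{|z|=R\}$ and a part of the hypersurface $\{\rho=1/2\}$, whose unit normal is $z-a$. They meet transversally, since $|\langle z,z-a\rangle|\le|(I-P_a)z|\le5<R$ by \eqref{eq:thin}. On the first part $\psi=0$, and on the second $W\perp z-a$. So \eqref{eq:div} is the divergence theorem.
\end{proof}

\section{The supporting lemma for Step 1}\label{app:one}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
The first assertion is part of \eqref{eq:thin}. For the second, apply Lemma \ref{lem:field} with $H=T$, so that $\beta\le2/R$. Take $\psi=wg$, where $w(z)=(R^2-|z|^2)/2$ and $g(z)=\langle z,u\rangle$. As $\langle u,W\rangle=1$, identity \eqref{eq:div} reads
\[
\EE\big[g\,\langle Z,W\rangle\big]=\EE\big[w\,(1+g\dv W)\big].
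\]
On $K$ we have $w\ge0$, $|g|\le R$ and $|g\dv W|\le6d/\tau\le1/2$. Also $W-u\perp T$, so $|\langle z,W\rangle-g|\le3|W-u|\le12/R$ by \eqref{eq:thin}. With $s=\EE w$, it follows that
\begin{equation}\label{eq:mom}
\tfrac12s-12\le\EE\langle Z,u\rangle^2\le\tfrac32s+12 .
\end{equation}
Sum the upper bound over an orthonormal basis of $T$, and use $|(I-P)Z|\le3$:
\[
\tau=2s+\EE|Z|^2\le2s+9+d\big(\tfrac32s+12\big)\le4ds+21d .
\]
Thus $s\ge\tau/(4d)-6$. The lower bound in \eqref{eq:mom} is then at least $\tau/(8d)-15>\tau/(9d)$.
\end{proof}

\section{Supporting lemmas for Step 2}\label{app:two}

For $H\in\GG$ and $x\in H$ with $|x|\le1/4$, let $\Phi_g(x)=\int_{S_H(x)}g$. The integral is taken with respect to $(D-d)$-dimensional Lebesgue measure.

\begin{Lemma}\label{lem:smooth}
If $g$ is continuous near $K$, then $\Phi_g$ is continuous. Uniformly in $H\in\GG$ and $|x|\le1/4$, we have $c\le\Phi_1(x)\le C$, and $f_H$ is $C^k$ with all derivatives up to order $k$ bounded by $C$.
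\end{Lemma}

\begin{proof}
Use coordinates $z=O(x,y)$, where $O$ ranges over the compact set of orthogonal matrices with $H=O(\RR^d\times\{0\})\in\GG$. By Lemma \ref{lem:loc} the slices stay away from the sphere $\{|z|=R\}$, so their boundary points satisfy $\rho=1/2$. At such a point $|\nabla\rho|=1$ and $|P_H\nabla\rho|\le\beta\le1/8$, so $\partial\rho/\partial y_i\ne0$ for some $i$. By the implicit function theorem, the slices are locally of the form $\{\pm y_i\le\phi\}$, where $\phi$ is a $C^k$ function of $x$, $O$ and the other coordinates of $y$.

Take a smooth partition of unity in $y$, and on each boundary patch integrate first in $y_i$. This shows that $\Phi_g$ is continuous in $(x,O)$ when $g$ is continuous, and $C^k$ when $g$ is smooth. The point $x+(I-P_H)p$ is within $|x|+\alpha(H)<1$ of $p$, so it is interior to $K$ and $\Phi_1(x)>0$. The coordinates of the centroid are the ratios $\Phi_{z_i}/\Phi_1$, and the uniform bounds follow by compactness.
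\end{proof}

\subsection{Proof of Lemma \ref{lem:pop}}

\begin{proof}
(a) Let $|u|=1$, and let $W$ be the field of Lemma \ref{lem:field}. Take $\psi(z)=\chi(P_Hz)g(z)$, where $g$ and $\chi$ are smooth and $\chi$ is supported in $\{|x|<1/4\}$. By Lemma \ref{lem:loc}, $\psi$ vanishes on $K\cap\{|z|=R\}$. Since $P_HW=u$, identity \eqref{eq:div} and Fubini's theorem give
\[
\int_H\big(\Phi_g\,\partial_u\chi+\Phi_{\dv(gW)}\,\chi\big)\,dx=0 .
\]
As $\chi$ is arbitrary, Lemma \ref{lem:smooth} yields $\partial_u\Phi_g=\Phi_{\dv(gW)}$. Apply this to $g=1$ and $g=z_i$, and differentiate the ratios $\Phi_{z_i}/\Phi_1$ at $0$. We get
\begin{equation}\label{eq:centroid}
u+\DD f_H(0)u=\frac1{\Phi_1(0)}\int_{S_H(0)}\Big(W+\big(z-f_H(0)\big)\dv W\Big).
\end{equation}
On $S_H(0)$, Lemma \ref{lem:loc} and (F1) give $|z|<3$ and $\|P_{\Pi z}-P\|\le4\alpha/\tau$, and thus $\beta\le2\alpha$. Consequently,
\[
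|(I-P)W|=|(P_{\Pi z}-P)W|\le\frac{8\alpha}\tau,\qquad
|z-f_H(0)|\,|\dv W|\le6\cdot\frac{6d\alpha}\tau .
\]
Applying $I-P$ to \eqref{eq:centroid} therefore gives a vector of length at most $44d\alpha/\tau\le\alpha/8$.

(b) Let $z\in H^\perp$ with $|z|\le3$, and put $y=(I-P)z$. Then $|z-y|=|Pz|\le3\alpha$. Since $y-p\perp T$, (F2) gives $\Pi y=p$, so $\nabla\rho(y)=y-p$ is orthogonal to $z-y$. As $\nabla\rho$ is $3$-Lipschitz, Taylor's formula gives
\[
\big|\dist^2(z,\MM)-|y-p|^2\big|\le27\alpha^2 .
\]
The map $I-P:H^\perp\to T^\perp$ is a linear isomorphism whose inverse has norm at most $10/9$. So the last estimate applies to the preimage of the unit ball of $T^\perp$ around $p$, as well as to $S_H(0)$. Hence $(I-P)S_H(0)$ lies between the balls of $T^\perp$ with centre $p$ and radii $\sqrt{1\mp27\alpha^2}$.

The shell between these balls has volume at most $C\alpha^2$. Thus the centroid of $(I-P)S_H(0)$, which is $(I-P)f_H(0)$, lies within $C\alpha^2$ of $p$. In other words,
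\[
|f_H(0)-(p+v)|\le C\alpha^2,\qquad\text{where } v=Pf_H(0)\in T,\quad |v|\le3\alpha .
\]
Since $\MM$ is $C^2$, we have $\dist(p+v,\MM)\le C|v|^2$ for $v\in T$. Both claims follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reg}}

\begin{proof}
Let $\mu_m$ be the empirical measure of the block. Note that $mh^d\asymp h^{-2k}$, and that $h\le1/4$ for large $m$. The regression window is $V_H=\{z\in K:|P_Hz|<h\}$, and $|z|<3$ on it by Lemma \ref{lem:loc}. Put
\[
\xi(H)=h^{-d}\sup_Q\big|(\mu_m-\mu)(V_H\cap\{Q>0\})\big| ,
\]
where $Q$ ranges over the polynomials on $\RR^D$ of degree at most $2k$.

\emph{(i) Bounding $\xi$.} Divide $\GG$ into cells according to the integer matrix $j=\lfloor(P_H-P)/h\rfloor$, rounded entrywise. Its largest absolute entry satisfies $|j|\le1+\alpha(H)/h$. Two projectors in one cell differ by at most $Dh$ in norm. So if $H'$ is a fixed plane of the cell $j$, all windows of that cell lie in
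\[
E_j=\{z\in K:\ |P_{H'}z|\le(1+3D)h\},\qquad\text{and}\qquad \mu(E_j)\le Ch^d .
\]
Let $t_j=t+|j|+b$, where the constant $b$ is defined by $e^b=3\sum_{j\in\mathbb Z^{D\times D}}e^{-|j|}$. For nonempty cells and large $m$ we have $t_j\le C/h\le mh^d$.

Let $m_j$ be the number of samples in $E_j$. Given $m_j$, these samples are independent with law $\mu(\cdot\,|E_j)$. By (F4) and (F3), outside an event of probability at most $3e^{-t_j}$,
\[
|m_j-m\mu(E_j)|\le C\sqrt{mh^dt_j},\qquad
\sup_{A\in\mathcal A}\big|m\mu_m(A\cap E_j)-m_j\,\mu(A\,|E_j)\big|\le C\sqrt{m_jt_j}.
\]
The first bound gives $m_j\le Cmh^d$. Together they give $|(\mu_m-\mu)(A\cap E_j)|\le C\sqrt{h^dt_j/m}$ for all $A\in\mathcal A$. For $H$ in the cell, each set $V_H\cap\{Q>0\}$ has the form $A\cap E_j$, with $Q_1=h^2-|P_Hz|^2$ and $Q_2=Q$. Since $\sum_j3e^{-t_j}\le e^{-t}$, with probability at least $1-e^{-t}$ we have
\begin{equation}\label{eq:xi}
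\xi(H)\le Ch^k\sqrt{t+\alpha(H)/h}\le Ch^{k-1/2}\qquad\text{for all }H\in\GG .
\end{equation}

\emph{(ii) From $\xi$ to the fit.} For a polynomial $Q$ of degree at most $2k$, integrating over the superlevel sets of $Q$ and $-Q$ gives
\begin{equation}\label{eq:layer}
\Big|\int_{V_H}Q\,d(\mu_m-\mu)\Big|\le2h^d\,\xi(H)\sup_{V_H}|Q| .
\end{equation}
Write $x=P_Hz$ and $y=z-x$. Let $\Theta$ be the Taylor polynomial of $f_H$ at $0$ of degree $k-1$. By Lemma \ref{lem:smooth}, $|f_H-\Theta|\le Ch^k$ for $|x|\le h$. Put $\Delta=\pi_H-\Theta$ and $s=\sup_{|x|\le h}|\Delta(x)|$. The normal equations of least squares, tested against $\Delta$, say that
\[
\int_{V_H}|\Delta(x)|^2\,d\mu_m=\int_{V_H}\langle y-\Theta(x),\Delta(x)\rangle\,d\mu_m .
\]
Both integrands are polynomials in $z$ of degree at most $2k$. On $V_H$ they are bounded by $s^2$ and $Cs$ respectively.

Now replace $\mu_m$ by $\mu$. The left side becomes at least $ch^ds^2$, because $\Phi_1\ge c$ and all norms on polynomials of degree at most $k-1$ in $x/h$ are equivalent. On the right side, integrating over each slice turns $y$ into $f_H(x)$, so this side becomes at most $Ch^{d+k}s$. By \eqref{eq:layer},
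\[
\big(c-2\xi(H)\big)s^2\le C\big(h^k+\xi(H)\big)s .
\]
For large $m$, \eqref{eq:xi} gives $\xi(H)\le c/4$, and so $s\le C(h^k+\xi(H))$. The same equivalence of norms gives $|\Delta(0)|+h\|\DD\Delta(0)\|\le Cs$. Together with \eqref{eq:xi}, this is \eqref{eq:reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E. Aamari and C. Levrard. Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.} 47, 2019.

\bibitem{AA} D. Ageev and Y. Aizenbud. Spectral stability and convergence of the unnormalized graph Laplacian on noisy point clouds. arXiv:2611.23573, 2026.

\bibitem{AS21} Y. Aizenbud and B. Sober. Non-parametric estimation of manifolds from noisy data. arXiv:2105.04754, 2021.

\bibitem{ASv} Y. Aizenbud and B. Sober. Convergence rates of vector-valued local polynomial regression. arXiv:2107.05852, 2021.

\bibitem{AS} Y. Aizenbud and B. Sober. Estimation of local geometric structure on manifolds from noisy data. arXiv:2503.07220, 2025.

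\bibitem{BLW} J.-D. Boissonnat, A. Lieutier and M. Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3:29--58, 2019.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{DH} E. Dudek and K. Holly. Nonlinear orthogonal projection. \emph{Ann. Polon. Math.} 59, 1994.

\bibitem{F} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93:418--491, 1959.

\bibitem{G} C. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman. Minimax manifold estimation. \emph{J. Mach. Learn. Res.} 13, 2012.

\bibitem{HJS} M. Hristache, A. Juditsky and V. Spokoiny. Direct estimation of the index coefficient in a single-index model. \emph{Ann. Statist.} 29, 2001.

\bibitem{LS} G. Leobacher and A. Steinicke. Existence, uniqueness and regularity of the projection onto differentiable manifolds. \emph{Ann. Global Anal. Geom.} 60, 2021. arXiv:1811.10578.

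\bibitem{PS} N. Puchkin and V. Spokoiny. Structure-adaptive manifold estimation. \emph{J. Mach. Learn. Res.} 23, 2022. arXiv:1906.05014.

\bibitem{SK} J. Seo and J. Kim. Nonparametric in-context learning under growing geometric complexity: minimax optimality and local geometry-adaptivity of transformers. arXiv:2609.31458, 2026.

\bibitem{SL} B. Sober and D. Levin. Manifold approximation by moving least-squares projection (MMLS). \emph{Constr. Approx.} 52, 2020.

\bibitem{St} C. J. Stone. Optimal rates of convergence for nonparametric estimators. \emph{Ann. Statist.} 8:1348--1360, 1980.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{V} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.

\end{thebibliography}

\end{document}
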